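\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Ei}{E_{\mathrm{info}}}

\begin{document}

\title{Geometry, Information and Pressure:\protect\\ A Nonperturbative Bound on the Entanglement Contribution to Newton's Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\begin{description}
\item[Background]
Entanglement of quantum fields across a surface shifts Newton's constant $G$. The shift can be computed for free, weakly coupled and holographic matter. The general upper bounds on vacuum mutual information grow at least like a volume, so they do not control the area term that determines $G$.

\item[Methods]
We regulate the entropy by the mutual information $I(\ell)$ of two half-spaces separated by a slab of width $\ell$ and cross section $A$. The canonical purification of the slab serves as a trial state on a circle of length $2\ell$. The quantum null energy condition converts the resulting energy inequality into an entropy inequality.

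\item[Results]
For a relativistic theory that has finite $I$ and is the continuum limit of a reflection-positive lattice Hamiltonian, we prove $-I'(\ell)\le\pi A\ell\,p(1/2\ell)$, where $p(T)$ is the thermal pressure. The dimension and the coupling strength are arbitrary. The prefactor is within a factor $\pi^2/8$ of the best possible one, and the temperature cannot be lowered.

\item[Conclusions]
The equation of state of matter implies an area law for its vacuum and limits the running of $G$. In four dimensions, with $g_*$ thermal degrees of freedom, $1/G$ changes by at most $\pi^3g_*\mu^2/1440$ up to the scale $\mu$.
\end{description}
\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

The entropy of a horizon is the sum of a geometric term $A/4G$ and the entanglement entropy of the fields around it. Both are proportional to the area $A$, so moving modes from one term to the other makes $G$ depend on the scale~\cite{SU,Jacobson,JS}. Most computations of this effect use free fields~\cite{Kabat,Solodukhin}. In this spirit, Neukart~\cite{Neukart} defined an informational stress-energy tensor by varying the entropy with respect to the metric, and obtained a constant beta function for $1/G$ from free-field heat kernels. Such a calculation cannot say how large the effect is for strongly interacting matter.

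The available nonperturbative results leave this question open. The area theorem~\cite{CTT} and spectral sum rules~\cite{CMT} concern the change of the area term between two fixed points. They do not bound the contribution that even a conformal field theory (CFT) makes at each scale. That contribution is measured by mutual information, which is finite under modular nuclearity~\cite{PW} and for intervals in conformal nets~\cite{Xu}. For spherical regions in a CFT, Ceyhan and Faulkner bounded it by a thermal partition function~\cite{CF25}, and Jia sharpened their bound to $I\le\ln Z$~\cite{Jia}. For a sphere of radius $r$ and a thin gap $\ell$ in $d$ spacetime dimensions, however, $\ln Z$ grows like $(r/\ell)^{d-1}$, while the area term grows like $(r/\ell)^{d-2}$. Thermodynamic bounds also exist on the lattice~\cite{BC,GA}, where they constrain the cutoff-dependent entropy.

Here we prove a bound with the correct area scaling and an explicit constant. It involves only the pressure, and it requires neither conformal symmetry nor weak coupling.

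The proof joins two known ideas. The first is Wall's relation between entropy derivatives and minimal energies~\cite{Wall}, proved by Ceyhan and Faulkner~\cite{CF}. Kudler-Flam~\cite{KF} and Rashkov~\cite{Rashkov} recently used it to interpret the entropic $c$-function as a minimal null energy, and our Proposition~\ref{prop:modular} is a two-sided version of their observation. The second is the ground-state form of reflection positivity~\cite{KLS,Lieb}. The new step is Proposition~\ref{prop:casimir}, which applies reflection positivity to a slab and bounds the minimal energy from above by a Casimir energy.

\section{\label{sec:framework}Theoretical Framework}

\subsection{\label{sec:MI}Mutual Information and the Gravitational Coupling}

Spacetime is $\mathbb R^{1,1}\times\Sigma$, with coordinates $(t,x)$ on the first factor. The compact space $\Sigma$ has dimension $d-2$ and area $A$. For $d=2$ it is a point and $A=1$.

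\begin{assumption}[Relativistic locality]\label{as:wedge}
The translations $U(t,x)=e^{i(tH-xP)}$ act on a Hilbert space $\mathcal H$, with $H\ge|P|$ and a unique vacuum $\Omega$. The observables inside the wedge $x>|t|$ generate a von Neumann algebra $\mathcal R$ for which $\Omega$ is cyclic and separating. Translations with $x\ge|t|$ map $\mathcal R$ into itself. The observables inside the opposite wedge generate the commutant $\mathcal L=\mathcal R'$.
\end{assumption}

For fermions, $\mathcal L$ includes the usual Klein twist. The vacuum correlations of two wedges a distance $\ell$ apart are
\begin{equation}
\omega_\ell(X\otimes Y)=\langle\Omega|X\,U(0,\ell)\,Y|\Omega\rangle,
\label{eq:omega}
\end{equation}
with $X\in\mathcal L$ and $Y\in\mathcal R$.

\begin{assumption}[Finiteness]\label{as:finite}
For each $\ell>0$, $\omega_\ell$ extends to a normal state on $\mathcal W=\mathcal L\otimes\mathcal R$, and its relative entropy $I(\ell)$ with respect to $\hat\Omega=\Omega\otimes\Omega$ is finite.
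\end{assumption}

Thus $I(\ell)$ is the mutual information of the two wedges. We assume nothing about its size or its dependence on $A$ and $\ell$. Massless theories need an infrared regulator, such as a small mass, which will enter our bound only through the pressure.

In a cutoff theory, $I(\ell)=2S_{\rm half}-S_{\rm slab}(\ell)$. Hence $I/2$ is a regulated half-space entropy~\cite{CHMY}, and $-I'$ is the derivative of the slab entropy. Following the logic of Refs.~\cite{SU,JS}, we define the coupling at the scale $\mu=1/\ell$ by requiring
\begin{equation}
S_{\rm gen}=\frac{A}{4G(\mu)}+\frac12 I(1/\mu)
\label{eq:Sgen}
\end{equation}
to be independent of $\mu$. Contact terms~\cite{Kabat} belong to $1/G(\mu)$ in this scheme. The beta function is
\begin{equation}
\beta_G\equiv\mu\frac{d}{d\mu}\frac1{G(\mu)}=\frac{2\ell}{A}\,I'(\ell).
\label{eq:beta}
\end{equation}

\medskip
\noindent\textbf{Units and Conventions:} We set $\hbar=c=k_B=1$ and write $1/2\ell$ for $1/(2\ell)$. The pressure $p(T)$ is minus the free energy per unit volume on $\mathbb R\times\Sigma$, with the vacuum value subtracted.

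\subsection{\label{sec:Einfo}Informational Energy}

Take two noninteracting copies of the theory, with Hamiltonian $\hat H=H\otimes1+1\otimes H$, and let $F$ be the unitary that exchanges them. The algebra $\mathcal W$ consists of the left wedge of the first copy and the right wedge of the second. Its commutant is $\mathcal W'=F\mathcal WF$.

Call a density matrix $\varrho$ on $\mathcal H\otimes\mathcal H$ \emph{admissible at $\ell$} if both $\varrho$ and $F\varrho F$ restrict to $\omega_\ell$ on $\mathcal W$. In such a state, the left half of either copy is correlated with the right half of the other as if the two lay a distance $\ell$ apart in a single vacuum. We define the \emph{informational energy}
\begin{equation}
\Ei(\ell)=\inf\{\Tr\varrho\hat H:\varrho\text{ admissible at }\ell\}.
\end{equation}
It takes the place of the informational stress-energy tensor of Ref.~\cite{Neukart}. It is an ordinary energy of the doubled theory, and we add no source to Einstein's equations.

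\subsection{\label{sec:casimir}Regularization and the Casimir Bound}

Divide the $x$ axis into slices of thickness $a$. Each slice carries a Hilbert space $\mathfrak h$, which contains all transverse degrees of freedom, and an antiunitary involution $\theta$. Write $\bar v=\theta v\theta$. A reflection-positive chain~\cite{FILS} has the Hamiltonian
\begin{equation}
H_N=\sum_{j=1}^N h_j-\sum_{j=1}^{N-1}\sum_\alpha\bar v_{\alpha,j}\,v_{\alpha,j+1},\qquad\bar h=h,
\label{eq:chain}
\end{equation}
where the finite set $\{v_\alpha\}$ is closed under adjoints. The ring Hamiltonian $H_N^\circ$ has one more bond, from slice $N$ to slice $1$.

If the operators are unbounded, we require that these Hamiltonians have discrete spectrum, a lower bound linear in $N$, and the form domain of $\sum_jh_j$, and that each $v_\alpha^\dagger v_\alpha$ has finite expectation on that domain. Appendix~\ref{app:lattice} puts interacting scalars, gauge fields and vectorlike fermions in the form~\eqref{eq:chain}.

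Let $E_N$ and $E_N^\circ$ be the ground energies of the chain and the ring. Let $\varepsilon=\lim E_{2N}/2N$ be the vacuum energy per slice; the limit is shown to exist below.

\begin{assumption}[Continuum limit]\label{as:limit}
The theory is the limit of such chains, with $N\to\infty$ followed by $a\to0$, in the following sense.

(i) Ground-state correlations of local observables around the center of the chain converge to those of $\Omega$.

(ii) For a ring of fixed length, $Na\to\beta$, the Casimir energy converges to its relativistic value:
\begin{equation}
E_N^\circ-N\varepsilon\;\longrightarrow\;-\beta A\,p(1/\beta).
\label{eq:Cas}
\end{equation}

(iii) Finite-energy states survive the limit. If states of two decoupled chains have excitation energies at most $E+o(1)$, then along a subsequence their local correlations converge to those of a density matrix $\varrho$ with $\Tr\varrho\hat H\le E$.
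\end{assumption}

Equation~\eqref{eq:Cas} is the usual statement that the partition function on $S^1_\beta\times\mathbb R\times\Sigma$ can be computed with either of the first two directions as Euclidean time.

We need the following form of the inequality of Refs.~\cite{KLS,Lieb}. Consider a bipartite Hamiltonian
\begin{equation}
H_{BC}=H_B+H_C-\sum_\gamma u_\gamma\otimes u'_\gamma .
\end{equation}
Let $\Theta$ be an antiunitary map from $B$ to a mirror system $\bar B$, and let a tilde denote conjugation by $\Theta$. Set
\begin{equation}
H_{B\bar B}=H_B+\tilde H_B-\sum_\gamma u_\gamma\otimes\tilde u_\gamma .
\end{equation}
For a unit vector with Schmidt form $\psi=\sum_i\lambda_i\,\xi_i\otimes\eta_i$, the canonical purification of $B$ is $\psi_B=\sum_i\lambda_i\,\xi_i\otimes\Theta\xi_i$. Define $H_{C\bar C}$ and $\psi_C$ in the same way.

\begin{lemma}\label{lem:RP}
For $\psi$ of finite energy,
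\begin{equation}
\langle H_{B\bar B}\rangle_{\psi_B}+\langle H_{C\bar C}\rangle_{\psi_C}\le2\langle H_{BC}\rangle_\psi .
\end{equation}
\end{lemma}

\begin{proof}
The terms $H_B$ and $H_C$ and their mirror images contribute equally to both sides. In the Schmidt bases,
\begin{align}
\langle u\otimes u'\rangle_\psi&=\sum_{ik}\lambda_i\lambda_k\,u_{ik}u'_{ik},\nonumber\\
\langle u\otimes\tilde u\rangle_{\psi_B}&=\sum_{ik}\lambda_i\lambda_k\,|u_{ik}|^2,
\end{align}
and similarly for $C$. The sums converge because $2\lambda_i\lambda_k\le\lambda_i^2+\lambda_k^2$. Since $\langle H_{BC}\rangle_\psi$ is real, the right side of the claim minus the left side equals
\begin{equation}
\sum_\gamma\sum_{ik}\lambda_i\lambda_k\,\big|(u_\gamma)_{ik}-(u'_\gamma)_{ik}^*\big|^2,
\end{equation}
which is nonnegative.
\end{proof}

For a block of slices, let $\Theta$ reverse their order and apply $\theta$ to each. This maps bonds to bonds and preserves the block Hamiltonian. A block that is cut out and doubled as in Lemma~\ref{lem:RP} is joined to its mirror image by one ordinary bond at each cut.

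As a first application, cut a chain of $2N$ slices into $N-1$ and $N+1$ slices. The lemma and the variational principle give $E_{2N-2}+E_{2N+2}\le2E_{2N}$. The increments $E_{2N+2}-E_{2N}$ therefore decrease, and the linear lower bound makes their limit finite. Hence $\varepsilon$ exists, and
\begin{equation}
\lim_{N\to\infty}(E_{2N+n}-E_{2N})=n\varepsilon\quad\text{for even }n.
\label{eq:incr}
\end{equation}

\begin{proposition}\label{prop:casimir}
Under Assumptions~\ref{as:wedge}--\ref{as:limit},
\begin{equation}
\Ei(\ell)\le2\ell A\,p(1/2\ell).
\label{eq:Ebound}
\end{equation}
\end{proposition}

\begin{proof}
Take a chain of three consecutive blocks $L,M,R$ with $N,n,N$ slices, where $n$ is even and $na\to\ell$. The reflection $\Theta$ of the whole chain is an antiunitary involution that commutes with $H_{2N+n}$. We can therefore choose a ground state with $\Theta\psi=\psi$.

Apply Lemma~\ref{lem:RP} with $B=M$ and $C=LR$. The block $M$ is cut at both ends, so $M\bar M$ is a ring of $2n$ slices. The blocks $L$ and $R$ are each cut once, so $C\bar C$ consists of two decoupled open chains, $L\bar L$ and $\bar RR$, of $2N$ slices each.

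The energy of $\psi_B$ is at least $E_{2n}^\circ$. The excitation energy of $\psi_C$ therefore satisfies
\begin{equation}
\langle H_{C\bar C}\rangle_{\psi_C}-2E_{2N}\le2(E_{2N+n}-E_{2N})-E_{2n}^\circ .
\end{equation}
By Eq.~\eqref{eq:incr}, the right side tends to $2n\varepsilon-E^\circ_{2n}$ as $N\to\infty$. By Eq.~\eqref{eq:Cas}, this tends to $2\ell A\,p(1/2\ell)$ as $a\to0$.

Regard $L\bar L$ as the first copy and $\bar RR$ as the second, each with its origin at the junction. On $LR$, the state $\psi_C$ agrees with $\psi$. On $\bar R\bar L$ it agrees with $\Theta\psi=\psi$, with $\bar R$ in the role of $L$ and $\bar L$ in the role of $R$.

Condition (iii) gives a limiting density matrix $\varrho$ with energy at most $2\ell A\,p(1/2\ell)$. By (i), both $\varrho$ and $F\varrho F$ agree with $\omega_\ell$ on products of local observables inside the two wedges. By normality they agree with it on all of $\mathcal W$. Thus $\varrho$ is admissible.
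\end{proof}

\subsection{\label{sec:modular}Calculation of $\Ei$}

We use two results of Ceyhan and Faulkner~\cite{CF}. Let $\mathcal N$ be a von Neumann algebra with a cyclic and separating reference vector. Let $Q\ge0$ annihilate that vector, and suppose that $\mathcal N_b=e^{ibQ}\mathcal Ne^{-ibQ}$ is contained in $\mathcal N$ for $b\ge0$. This is a half-sided modular inclusion~\cite{Borchers}. For a unit vector $\psi$, let $S(b)$ and $\bar S(b)$ be its relative entropies with respect to the reference vector on $\mathcal N_b$ and $\mathcal N_b'$.

(a) If $\langle Q\rangle_\psi$, $S(0)$ and $\bar S(0)$ are finite, then $S$ and $\bar S$ are finite and convex on $\mathbb R$, and
\begin{equation}
S(0)-S(b)+\bar S(b)-\bar S(0)=2\pi b\,\langle Q\rangle_\psi .
\label{eq:sum}
\end{equation}
This is their Lemma 1 together with the quantum null energy condition.

(b) Let $\psi^\natural_b$ be the vector in the natural cone of $\mathcal N_b$ that agrees with $\psi$ on $\mathcal N_b$. If $\langle Q\rangle$ is finite in $\psi$, it is finite in $\psi^\natural_b$. Under the hypotheses of (a), it is at most $-S'(b)/\pi$ wherever this derivative exists. This is their Lemma 3 together with their Corollary 1.

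\begin{proposition}\label{prop:modular}
Suppose that Assumptions~\ref{as:wedge} and~\ref{as:finite} hold and that $\Ei(\ell)$ is finite for all $\ell>0$. Then $I$ is convex and nonincreasing. Wherever it is differentiable,
\begin{equation}
-I'(\ell)=\frac\pi2\,\Ei(\ell).
\label{eq:identity}
\end{equation}
\end{proposition}

\begin{proof}
For $|t|\le b/2$, conjugation by $U(t,-b/2)\otimes U(t,b/2)$ maps $\mathcal W$ into itself and preserves $\hat\Omega$. By Eq.~\eqref{eq:omega},
\begin{equation}
\omega_\ell\circ\mathrm{Ad}\big[U(t,-b/2)\otimes U(t,b/2)\big]=\omega_{\ell+b}.
\label{eq:shift}
\end{equation}
Monotonicity of relative entropy then shows that $I$ is nonincreasing. For $t=b/2$ the unitary is $e^{ibQ}$, with
\begin{equation}
Q=\tfrac12(H+P)\otimes1+1\otimes\tfrac12(H-P)\ge0 .
\end{equation}
We may therefore use (a) with $\mathcal N=\mathcal W$. Note that $Q+FQF=\hat H$.

For a vector state and $b\ge0$, convexity gives $\bar S(0)-\bar S(-b)\le\bar S(b)-\bar S(0)$. Inserting this in Eq.~\eqref{eq:sum} yields
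\begin{equation}
S(0)-S(b)+\bar S(0)-\bar S(-b)\le2\pi b\,\langle Q\rangle .
\label{eq:twosided}
\end{equation}
Appendix~\ref{app:mixed} extends this inequality to density matrices.

Let $\varrho$ be admissible at $\ell$ with finite energy. Equation~\eqref{eq:shift} with $t=b/2$ gives $S(b)=I(\ell+b)$. The operator $Fe^{-ibQ}F$ is the unitary of Eq.~\eqref{eq:shift} with $t=-b/2$. Since $F\varrho F$ also restricts to $\omega_\ell$, we get $\bar S(-b)=I(\ell+b)$ as well. Hence
\begin{equation}
I(\ell)-I(\ell+b)\le\pi b\,\Tr\varrho Q .
\end{equation}
The same inequality holds for the admissible state $F\varrho F$. Averaging the two and minimizing over $\varrho$ gives
\begin{equation}
I(\ell)-I(\ell+b)\le\frac{\pi b}{2}\,\Ei(\ell).
\end{equation}
This proves $-I'\le\pi\Ei/2$. The reverse inequality and the convexity of $I$ are proved in Appendix~\ref{app:cone}.
\end{proof}

\subsection{\label{sec:remarks}Remarks}

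Only an energy inequality is taken from the lattice. All entropies in the proofs are continuum relative entropies. The dimension of $\mathfrak h$, the couplings and the mass gap do not appear in the estimates, and the vacuum energy cancels because cutting and regluing preserves the total length.

\section{\label{sec:results}Results}

\subsection{\label{sec:arealaw}Area Law from the Pressure}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:wedge}--\ref{as:limit}, for all but countably many $\ell>0$,
\begin{equation}
0\le-I'(\ell)\le\pi A\,\ell\,p\Big(\frac1{2\ell}\Big).
\label{eq:main}
\end{equation}
For all $0<\ell<\ell_0$,
\begin{equation}
I(\ell)-I(\ell_0)\le\frac{\pi A}{4}\int_{1/2\ell_0}^{1/2\ell}\frac{p(T)}{T^3}\,dT .
\label{eq:int}
\end{equation}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:casimir} makes $\Ei$ finite, so Proposition~\ref{prop:modular} applies. A finite convex function is differentiable outside a countable set, and there Eqs.~\eqref{eq:Ebound} and~\eqref{eq:identity} give Eq.~\eqref{eq:main}. It is also locally absolutely continuous. Integrating and substituting $T=1/2\ell$ gives Eq.~\eqref{eq:int}.
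\end{proof}

Suppose that $d>2$, that $p(T)\le fT^d$, and that $I\to0$ at large separation. Then Eq.~\eqref{eq:int} is the area law
\begin{equation}
I(\ell)\le\frac{\pi f}{2^d(d-2)}\,\frac{A}{\ell^{d-2}} .
\end{equation}
Now let $\Sigma$ be a large torus, and suppose that removing the infrared regulators yields a CFT. In that limit $p=fT^d$ and $-I'/A=(d-2)\kappa/\ell^{d-1}$, where $\kappa$ is the universal slab coefficient. Equation~\eqref{eq:main} gives
\begin{equation}
\kappa\le\frac{\pi f}{2^d(d-2)} .
\label{eq:kappa}
\end{equation}
By comparison, the bound of Ref.~\cite{Jia} approaches $f\,\mathrm{Vol}(S^{d-1})(r/2\ell)^{d-1}$ for a thin gap. Per unit area it diverges as $r\to\infty$ at fixed $\ell$, so it leaves $\kappa$ unconstrained.

In $d=2$, introduce the entropic $c$-function $c_E=-3\ell I'$~\cite{CH04} and its thermal counterpart $c_{\rm th}=6p/(\pi T^2)$. The theorem reads
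\begin{equation}
c_E(\ell)\le\frac{\pi^2}{8}\,c_{\rm th}(1/2\ell).
\label{eq:c}
\end{equation}
Within our class of theories, a bounded $c_{\rm th}$ thus implies the ultraviolet bound on $c_E$ that is a hypothesis in Ref.~\cite{KF}.

\subsection{\label{sec:running}Running of Newton's Constant}

Equations~\eqref{eq:beta} and~\eqref{eq:identity} express the beta function exactly as an energy:
\begin{equation}
\beta_G=-\frac{\pi}{A\mu}\,\Ei(1/\mu).
\label{eq:betaE}
\end{equation}
Theorem~\ref{thm:main} confines it to the range
\begin{equation}
-\frac{2\pi}{\mu^2}\,p(\mu/2)\le\beta_G\le0 .
\label{eq:betabound}
\end{equation}
In four dimensions, let $g_*$ be the largest value of $90p/(\pi^2T^4)$ for $\mu_0/2\le T\le\mu/2$. Then
\begin{equation}
0\le\frac1{G(\mu_0)}-\frac1{G(\mu)}\le\frac{\pi^3g_*}{1440}\,(\mu^2-\mu_0^2).
\label{eq:G}
\end{equation}
Here $g_*$ is defined by the interacting pressure, so no particle description is needed.

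For bounded $g_*$, Eq.~\eqref{eq:betabound} forces $\beta_G=O(\mu^2)$ as $\mu\to0$. A nonzero constant beta function, as proposed in Ref.~\cite{Neukart}, is therefore excluded for the coupling~\eqref{eq:Sgen}. The logarithm used there multiplies the integrated curvature of $\Sigma$, which in $d=4$ is topological and does not grow with the area.

\medskip
\noindent\textbf{Units and Conventions:} In SI units and $d=4$, Eq.~\eqref{eq:betabound} is $0\le-\beta_G\le2\pi\ell^2p/c^4$, with $p$ evaluated at $k_BT=\hbar c/2\ell$. Both sides have the units $\mathrm{kg\,s^2\,m^{-3}}$ of $1/G$.

\subsection{\label{sec:checks}Consistency Checks and Optimality}

Table~\ref{tab:checks} compares the two sides of Eq.~\eqref{eq:main} using published values. The bound holds in each case and exceeds the exact answer by a factor of less than $2.4$.

\begin{table}[h]
\caption{\label{tab:checks}Ratio of the left side of Eq.~\eqref{eq:main} to the right side. Free-field values of $\kappa$ are from Ref.~\cite{CH09}. The last row uses Refs.~\cite{RT,GKP}.}
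\begin{ruledtabular}
\begin{tabular}{lccc}
Theory & $\kappa$ & $f$ & Ratio\\ \hline
Any CFT, $d=2$ & -- & $\pi c/6$ & $8/\pi^2$\\
Real scalar, $d=3$ & $0.0397$ & $\zeta(3)/2\pi$ & $0.53$\\
Dirac fermion, $d=3$ & $0.0722$ & $3\zeta(3)/4\pi$ & $0.64$\\
Real scalar, $d=4$ & $0.00554$ & $\pi^2/90$ & $0.51$\\
Dirac fermion, $d=4$ & $0.0215$ & $7\pi^2/180$ & $0.57$\\
Strongly coupled $\mathcal N=4$ & $0.0510N_c^2$ & $\pi^2N_c^2/8$ & $0.42$\\
\end{tabular}
\end{ruledtabular}
\end{table}

A free scalar of mass $m$ in $d=2$~\cite{CH09} limits any further improvement.

\begin{itemize}
\item \textbf{Prefactor}: As $m\ell\to0$, both $c_E$ and $c_{\rm th}$ tend to $1$. The factor $\pi$ in Eq.~\eqref{eq:main} therefore cannot be replaced by anything below $8/\pi$. At most a factor $\pi^2/8\approx1.23$ remains to be gained.

\item \textbf{Temperature}: As $m\ell\to\infty$, one has $-I'\simeq\frac m4K_1(2m\ell)$, where $K_1$ is a modified Bessel function. The low-temperature pressure is $p\simeq\frac{mT}{\pi}K_1(m/T)$, so our bound is $\frac m2K_1(2m\ell)$, twice the true value. Replacing $1/2\ell$ by any fixed fraction of it would make the bound exponentially too small, whatever the prefactor.
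\end{itemize}

\subsection{\label{sec:numerics}Numerical Estimates}

An estimate for the Standard Model needs two inputs beyond the theorem. No regulator of the form~\eqref{eq:chain} is known for its chiral sector, so we assume that the result extends to it. We also take the ideal-gas count $g_*=106.75$ as the upper value for its pressure. With $G(\mu_0)$ equal to the laboratory value $G_N$, Eq.~\eqref{eq:G} then gives
\begin{equation}
0\le1-\frac{G_N}{G(\mu)}\le2.30\,\Big(\frac{\mu}{E_P}\Big)^2,
\end{equation}
where $E_P=1.22\times10^{19}\,$GeV. At $\mu=10\,$TeV the right side is below $1.6\times10^{-30}$.

\section{\label{sec:discussion}Discussion}

\subsection{\label{sec:BH}Implications for Black Hole Entropy}

At distances much smaller than the horizon radius, a nonextremal black hole is approximately of the form $\mathbb R^{1,1}\times\Sigma$. In this approximation, matter correlations between the lengths $\ell$ and $\ell_0$ account for a fraction
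\begin{equation}
\frac{I(\ell)-I(\ell_0)}{2S_{\rm BH}}\le\frac{\pi^3g_*}{1440}\,\frac{\ell_P^2}{\ell^2}
\end{equation}
of $S_{\rm BH}=A/4G_N$, where $\ell_P^2=G_N$. They can supply the whole entropy, as in induced gravity~\cite{Jacobson}, only if they extend down to $\ell\le(\pi^3g_*/1440)^{1/2}\ell_P$. This attaches a definite coefficient to the species length $\sqrt{g_*}\,\ell_P$~\cite{Dvali}. Interactions cannot raise this limit without also raising the pressure.

\subsection{\label{sec:confine}Consequences for Confining Theories}

In confining gauge theories with many colors, the derivative of the slab entropy drops from order $N_c^2$ to order one at a critical width $\ell_c$~\cite{KKM}. In holographic models, $\ell_c$ has been observed to track the inverse of the deconfinement temperature $T_c$~\cite{Lewkowycz}.

The pressure is of order one for $T<T_c$. By Eq.~\eqref{eq:main}, $-I'/A$ is then at most of order one for $\ell>1/2T_c$. For theories that satisfy our assumptions, it follows that
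\begin{equation}
\ell_c\,T_c\le\tfrac12 ,
\end{equation}
with or without a gravity dual. The corresponding ordering of transitions for spheres in holographic CFTs was found in Refs.~\cite{CF25,Jia}.

\subsection{\label{sec:limits}Limitations and Open Problems}

\begin{itemize}
\item \textbf{Hypotheses}: We assume the finiteness of $I$ and the existence of the continuum limit. Constructing that limit for an interacting four-dimensional theory is a separate open problem. Chiral gauge theories and gravitons are not covered.

\item \textbf{Geometry}: The proof needs translation and boost symmetry normal to $\Sigma$. For spheres in a CFT at separations comparable to their radii, the bounds of Refs.~\cite{CF25,Jia} apply and ours does not.

\item \textbf{Scheme}: Theorem~\ref{thm:main} relates scheme-independent quantities. Its translation into a running coupling uses the definition~\eqref{eq:Sgen}, and a coupling defined by scattering amplitudes can run differently.

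\item \textbf{Best constant}: We have not determined whether Eq.~\eqref{eq:main} holds with $8/\pi$. If it does, then $c_E(\ell)\le c_{\rm th}(1/2\ell)$, with equality at fixed points.
\end{itemize}

\section{\label{sec:conclusion}Conclusion}

Under Assumptions~\ref{as:wedge}--\ref{as:limit}, the vacuum entanglement at a length $\ell$ is limited by the pressure at the temperature $1/2\ell$. The main consequences are:

\begin{itemize}
\item \textbf{Area law}: The mutual information of two half-spaces obeys Eq.~\eqref{eq:int} at any coupling. In a CFT, the thermal coefficient bounds the slab coefficient through Eq.~\eqref{eq:kappa}.

\item \textbf{Newton's constant}: Its entanglement beta function is the energy~\eqref{eq:betaE} and lies in the range~\eqref{eq:betabound}.

\item \textbf{Near optimality}: The temperature in the bound cannot be lowered, and the optimal prefactor lies between $8/\pi$ and $\pi$.
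\end{itemize}

\appendix

\section{\label{app:mixed}Extension to Mixed States}

Let $\varrho=\sum_kw_k|\psi_k\rangle\langle\psi_k|$, with $w_k>0$, have finite $\langle Q\rangle$, $S(0)$ and $\bar S(0)$. We show that it satisfies Eq.~\eqref{eq:twosided}.

For a finite mixture $\phi=\sum_kq_k\phi_k$ and a reference state $\omega$, Donald's identity~\cite{OP} is
\begin{equation}
\sum_kq_kS(\phi_k\|\omega)=S(\phi\|\omega)+\chi,
\label{eq:Donald}
\end{equation}
where $\chi=\sum_kq_kS(\phi_k\|\phi)$. The quantity $\chi$ lies between $0$ and the Shannon entropy of $\{q_k\}$, and it does not increase under restriction to a subalgebra.

First, split $\varrho$ into $\psi_k$ and the remainder. Equation~\eqref{eq:Donald} shows that $\psi_k$ has finite $S(0)$ and $\bar S(0)$. It also has finite $\langle Q\rangle$, so it satisfies Eq.~\eqref{eq:twosided}.

Next, take a finite mixture of the $\psi_k$. Subtracting Eq.~\eqref{eq:Donald} on $\mathcal N_b$ from the same identity on $\mathcal N$, and using the monotonicity of $\chi$, gives
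\begin{equation}
S_\phi(0)-S_\phi(b)\le\sum_kq_k\big[S_{\psi_k}(0)-S_{\psi_k}(b)\big].
\end{equation}
The same argument applies to $\mathcal N'_{-b}\subset\mathcal N'$. Hence Eq.~\eqref{eq:twosided} holds for finite mixtures.

Finally, let $\varrho_m$ be the normalized sum of the first $m$ terms of $\varrho$, and let $z_m\to1$ be their total weight. On each of the four algebras in Eq.~\eqref{eq:twosided}, Donald's identity gives
\begin{equation}
z_mS(\varrho_m\|\omega)\le S(\varrho\|\omega)+h_2(z_m),
\end{equation}
where $h_2$ is the binary entropy. Together with lower semicontinuity, this gives $S(\varrho_m\|\omega)\to S(\varrho\|\omega)$. Since $\Tr\varrho_mQ\to\Tr\varrho Q$, the inequality passes to the limit.

\section{\label{app:cone}The Minimizing State}

We complete the proof of Proposition~\ref{prop:modular}. Let $\Psi_\ell$ be the unique vector in the natural cone of $(\mathcal W,\hat\Omega)$ that represents $\omega_\ell$. It is the continuum canonical purification of the two wedges~\cite{DL,DF}.

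\subsection{Admissibility}

Let $J$ be the modular conjugation of $(\mathcal R,\Omega)$. The vector $\Psi_\ell$ is invariant under $J\otimes J$, and $JU(t,x)J=U(-t,-x)$~\cite{Borchers}. For $X\in\mathcal L$ and $Y\in\mathcal R$,
\begin{align}
\langle Y\otimes X\rangle_{\Psi_\ell}&=\omega_\ell(JYJ\otimes JXJ)^*\nonumber\\
&=\langle\Omega|Y\,U(0,-\ell)\,X|\Omega\rangle\nonumber\\
&=\omega_\ell(X\otimes Y).
\end{align}
The last step uses that the left translate of $X$ commutes with $Y$. So $\Psi_\ell$ is admissible.

The exchange $F$ fixes $\hat\Omega$ and maps $\mathcal W$ to $\mathcal W'$, which has the same natural cone. By uniqueness, $F\Psi_\ell=\Psi_\ell$. Therefore $\langle\hat H\rangle_{\Psi_\ell}=2\langle Q\rangle_{\Psi_\ell}$.

\subsection{Finite Energy}

Fix $\ell_1>0$ and a finite-energy state $\varrho=\sum_kw_k|\psi_k\rangle\langle\psi_k|$ that is admissible at $\ell_1$. Let $\mathcal K$ be an auxiliary Hilbert space with basis $e_0,e_1,\dots$, and consider the purification
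\begin{equation}
\sum_k\sqrt{w_k}\;\psi_k\otimes e_0\otimes e_k .
\end{equation}
Apply result (b) of Sec.~\ref{sec:modular} to the algebra $\mathcal W\otimes B(\mathcal K)\otimes1$, with generator $Q\otimes1\otimes1$ and reference vector $\hat\Omega\otimes\sum_k2^{-(k+1)/2}e_k\otimes e_k$. The natural-cone representative of the purification is $\Psi_{\ell_1}\otimes e_0\otimes e_0$. Hence $\langle Q\rangle_{\Psi_{\ell_1}}$ is finite.

\subsection{Convexity and Equality}

The vector $\Psi_{\ell_1}$ now meets the hypotheses of result (a), and $S(b)=I(\ell_1+b)$ for $b\ge0$. Since $\ell_1$ is arbitrary, $I$ is convex.

Let $\ell=\ell_1+b>\ell_1$ be a point of differentiability. By Eq.~\eqref{eq:shift}, the natural-cone representative of $\Psi_{\ell_1}$ for $e^{ibQ}\mathcal We^{-ibQ}$ is $e^{ibQ}\Psi_\ell$. Result (b) gives $\langle Q\rangle_{\Psi_\ell}\le-I'(\ell)/\pi$, and therefore
\begin{equation}
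\Ei(\ell)\le\langle\hat H\rangle_{\Psi_\ell}\le-\frac2\pi I'(\ell).
\end{equation}
This is the required reverse inequality. It also shows that $\Psi_\ell$ attains the infimum.

\section{\label{app:lattice}Reflection-Positive Form for Specific Fields}

We check the algebraic form~\eqref{eq:chain} for standard lattice Hamiltonians. The constructions are Hamiltonian counterparts of those in Ref.~\cite{OS}.

\begin{itemize}
\item \textbf{Scalar fields}: Let $y$ label the transverse sites. The gradient energy $(\phi_{j+1,y}-\phi_{j,y})^2/2a^2$ gives $v_y=\phi_y/a$. All other terms, including any stable potential, are real and belong to $h$. We take $\theta$ to be complex conjugation in the field basis.

\item \textbf{Gauge fields}: Split each link along $x$ into two halves, each oriented toward its slice, and impose Gauss's law at the sites within $\mathfrak h$. Let $\theta$ combine complex conjugation with the exchange of the left $(-)$ and right $(+)$ half-links of a slice.

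A plaquette between two slices contributes a positive multiple of $-\mathrm{tr}(W_j^{+\dagger}W_{j+1}^-)+\mathrm{h.c.}$, where $W^\pm$ are its two halves. The $v_\alpha$ are then multiples of the entries of $W^-$ and their conjugates.

The half-links are joined by a constraint term $\Lambda(\mathcal E_j^++\mathcal E_{j+1}^-)^2$ with large $\Lambda>0$, where $\mathcal E^\pm$ generate gauge transformations at the midpoint. Since $\theta\mathcal E^-\theta=-\mathcal E^+$, its cross term also has the sign required in Eq.~\eqref{eq:chain}.

\item \textbf{Vectorlike fermions}: With Wilson parameter $1$, the hopping along $x$ is a positive multiple of $-i\sum_\alpha\zeta'_{\alpha,j}\zeta_{\alpha,j+1}$. Here $\zeta_\alpha$ and $\zeta'_\alpha$ are Majorana operators, with an even number of each per slice.

A Jordan--Wigner transformation along $x$ turns this into $-\sum_\alpha(i\zeta'_\alpha\Pi)_j\,\zeta_{\alpha,j+1}$, where $\Pi$ is the fermion parity of a slice. The operators $\zeta_\alpha$ and $i\zeta'_\alpha\Pi$ generate two commuting copies of one Clifford algebra, and we let $\theta$ exchange them.

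Mass, Yukawa and transverse hopping terms have the form $i\sum_{\alpha\gamma}m_{\alpha\gamma}(\zeta_\alpha+\zeta'_\alpha)(\zeta_\gamma-\zeta'_\gamma)$ with real $m_{\alpha\gamma}$, and are invariant under $\theta$. For charged fermions, $v_\alpha$ includes the parallel transport along the half-link.
\end{itemize}

\end{document}
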